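\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\def\mc{\mathcal}
\def\FF{\mathbb{F}}

\begin{document}

\title{The vertex Tur\'an density of the $5$-cube exceeds $5/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this paper we construct $\mc{Q}_5$-free induced subgraphs of the
hypercube that contain at least $0.836$ of its vertices, more than the
$5/6$ obtained by deleting every sixth layer. This disproves the
conjecture that the vertex Tur\'an density of $\mc{Q}_d$ is $d/(d+1)$
in the case $d=5$, one of the three cases left open by Ellis, Ivan and
Leader. The conjecture is therefore false for every $d\geq 5$.

The construction links three consecutive layers by nested matrices over
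the field of order four. The same method raises the lower bound for
$\mc{Q}_6$ from $0.88$ to $0.892$. The cases $d=3$ and $d=4$ remain
open.
\end{abstract}

\section{Introduction}\label{SEC:Intro}

We take the vertices of the hypercube $\mc{Q}_n$ to be the subsets of
$[n]=\{1,\ldots,n\}$, with two sets adjacent when their symmetric
difference has one element. The sets of size $m$ form \emph{layer} $m$.
For $X\subseteq Y\subseteq[n]$ with $|Y\setminus X|=d$ we call
\[
[X,Y]=\{Z: X\subseteq Z\subseteq Y\}
\]
a \emph{$d$-dimensional subcube}. These are precisely the vertex sets of
the copies of $\mc{Q}_d$ in $\mc{Q}_n$.

How many vertices can we keep without keeping the whole of such a
subcube? The asymptotic answer is the \emph{vertex Tur\'an density}
\[
\pi_v(\mc{Q}_d)=\lim_{n\to\infty}\max_G\{|V(G)|/2^n:
\text{$G$ is a $\mc{Q}_d$-free induced subgraph of $\mc{Q}_n$}\}.
\]
The maximum is non-increasing in $n$, so the limit exists. A
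$d$-dimensional subcube meets $d+1$ consecutive layers, so deleting
every $(d+1)$th layer shows that $\pi_v(\mc{Q}_d)\geq d/(d+1)$. It was
a folklore conjecture, see Bollob\'as, Leader and Malvenuto \cite{BLM},
that
\begin{equation}\label{Eq:Conj}
\pi_v(\mc{Q}_d)=\frac{d}{d+1}
\end{equation}
for all $d$. This is trivial for $d=1$, and for $d=2$ it is a theorem of
Kostochka \cite{K} and of Johnson and Entringer \cite{JE}. Alon, Krech
and Szab\'o \cite{AKS} gave bounds for general $d$, and Johnson and
Talbot \cite{JT} studied other forbidden configurations. Baber \cite{B}
adapted Razborov's flag algebras to the hypercube and came close to
(\ref{Eq:Conj}) for $d=3$, proving $\pi_v(\mc{Q}_3)\leq 0.76900$.

Ellis, Ivan and Leader \cite{EIL} used linear algebra over finite fields
to disprove (\ref{Eq:Conj}) for $d\geq 8$. For later work in this
direction see Alon \cite{A} and Peji\'c \cite{P}. In a second paper
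\cite{EIL2} Ellis, Ivan and Leader disproved it for $d=7$ and $d=6$,
showing in particular that $\pi_v(\mc{Q}_6)\geq 0.88$, and asked what
happens for $d=3$, $4$ and $5$. We will answer their question for $d=5$
by proving $\pi_v(\mc{Q}_5)\geq 0.836$. To our knowledge no construction
of density greater than $5/6$ was previously known. We will also prove
$\pi_v(\mc{Q}_6)\geq 0.892$. We have not been able to decide the cases
$d=3$ and $d=4$.

Our construction builds on two earlier ideas. The first, from
\cite{EIL}, is to assign a vector to each element of $[n]$ and to delete
from one layer the sets that are not bases. The second, due to
Grebennikov and Marciano \cite{GM} and applied to $\mc{Q}_6$ in
\cite{EIL2}, is to link two consecutive layers by means of one extra
vector. Linking a third layer was considered in \cite{EIL2}, where it
was pointed out that this does not yield a second extra vector in the
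resulting arc. We use the link for a different purpose. When layers are
linked, many non-bases in one layer are accompanied by a non-basis in a
neighbouring layer of the same subcube, and then only one of the two
needs to be deleted. This saving is what takes us past $5/6$.

\section{Vertex Tur\'an density}\label{SEC:Vertex}

As in \cite{B}, we describe an induced subgraph by colouring the
vertices of $\mc{Q}_n$, blue for those that are kept and red for those
that are deleted. We want a colouring with few red vertices in which
every $d$-dimensional subcube contains a red vertex.

\begin{theorem}\label{THM:Main}
The vertex Tur\'an densities of $\mc{Q}_5$ and $\mc{Q}_6$ satisfy
\begin{enumerate}
\item[(i)] $\pi_v(\mc{Q}_5)\geq 0.836>5/6$,
\item[(ii)] $\pi_v(\mc{Q}_6)\geq 0.892$.
\end{enumerate}
\end{theorem}

Together with the results of \cite{EIL} and \cite{EIL2} this shows that
$\pi_v(\mc{Q}_d)>d/(d+1)$ for every $d\geq 5$.

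The following count explains the case $d=5$. We will colour parts of
three consecutive layers red, together with a very sparse set nearby, so
as to hit every $5$-dimensional subcube that meets all three layers.
Such a subcube has four possible positions, so the pattern must be
repeated every four layers. To beat a red density of $1/6$, each
repetition must therefore cost less than $2/3$ of a layer. Colouring all
the non-bases over $\FF_4$ red in the three layers would work, but it
would cost about $0.934$ of a layer. Our colouring costs less than
$0.656$.

We define the colouring in Section \ref{SUBSEC:Colouring}. In Sections
\ref{SUBSEC:Codes} and \ref{SUBSEC:Hit} we show that it leaves no blue
subcube, and in Section \ref{SUBSEC:Count} we count the red vertices.
Throughout, $(d,q)$ is either $(5,4)$ or $(6,5)$, and all linear algebra
is over $\FF_q$.

\subsection{Colouring by nested matrices}\label{SUBSEC:Colouring}

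Let $r\geq d-1$ be an integer and let $M$ be an $(r+1)\times n$ matrix.
For $j\in\{r-1,r,r+1\}$ and $Z\subseteq[n]$, let $M_j[Z]$ be the
submatrix formed by the first $j$ rows and the columns in $Z$. We write
$\rho_j(Z)$ for its rank, and define its \emph{nullity} and
\emph{corank} by
\[
\nu_j(Z)=|Z|-\rho_j(Z),\qquad \kappa_j(Z)=j-\rho_j(Z).
\]
We say that $Z$ is \emph{$j$-independent} if $\nu_j(Z)=0$, that it is
\emph{$j$-spanning} if $\kappa_j(Z)=0$, and that it is a
\emph{$j$-basis} if it is both. For a set of size $j$ these three
properties are equivalent. Adding a row raises the rank by zero or one,
so
\begin{equation}\label{Eq:Monotone}
\nu_{r-1}(Z)\geq\nu_r(Z)\geq\nu_{r+1}(Z)
\quad\text{and}\quad
\kappa_{r-1}(Z)\leq\kappa_r(Z)\leq\kappa_{r+1}(Z).
\end{equation}
We will often use the standard fact that if $X\subseteq Y$, then by
adding columns one at a time we can find $Z\in[X,Y]$ with
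\begin{equation}\label{Eq:Extend}
\nu_j(Z)=\nu_j(X)\quad\text{and}\quad\rho_j(Z)=\rho_j(Y).
\end{equation}

Call a vertex $Z$ \emph{$M$-red} if it satisfies one of the following
five rules. The first three account for almost all of the cost.
\begin{enumerate}
\item[(R1)] $|Z|=r-1$, and $Z$ is $r$-independent but not
$(r-1)$-independent.
\item[(R2)] $|Z|=r$, and $Z$ is $(r-1)$-spanning and
$(r+1)$-independent but is not an $r$-basis.
\item[(R3)] $|Z|=r+1$, and $Z$ is $r$-spanning but not
$(r+1)$-spanning.
\end{enumerate}
The other two remove subcubes whose bottom or top vertex is very
degenerate.
\begin{enumerate}
\item[(R4)] $|Z|=r-k$, where either $1\leq k\leq d/2$ and
$\nu_{r-1}(Z)\geq 2$, or $d/2<k\leq d-1$ and $\nu_r(Z)\geq 1$.
\item[(R5)] $|Z|=r+k$, where either $1\leq k<d/2$ and
$\kappa_{r+1}(Z)\geq 2$, or $d/2\leq k\leq d-1$ and
$\kappa_r(Z)\geq 1$.
\end{enumerate}

\subsection{Chains of codes}\label{SUBSEC:Codes}

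The size of the field enters the proof that there is no blue subcube
only through the next lemma. Recall that a $k$-dimensional subspace of
$\FF_q^d$ is an \emph{MDS code} if each of its non-zero vectors has
fewer than $k$ zero coordinates. Equivalently, its projection onto any
$k$ coordinates is a bijection. In particular $\{0\}$ and $\FF_q^d$ are
MDS codes.

\begin{lemma}\label{LEM:Codes}
Let $(d,q)$ be $(5,4)$ or $(6,5)$, and let $1\leq k\leq d-1$. There is
no chain $V_{k-1}\subset V_k\subset V_{k+1}$ of MDS codes in $\FF_q^d$
with dimensions $k-1$, $k$ and $k+1$.
\end{lemma}

\begin{proof}
First suppose that $V_1\subset V_2$ are MDS codes of dimensions $1$ and
$2$. Choose a basis $u,v$ of $V_2$ with $u\in V_1$. No coordinate of $u$
is zero, and $d>q$, so two of the ratios $v_i/u_i$ take the same value
$t$. Then $v-tu$ is a non-zero vector of $V_2$ with two zero
coordinates, a contradiction.

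Next, if $V$ is an MDS code of dimension $m$, then $V^\perp$ is an MDS
code of dimension $d-m$. Indeed, a vector of $V^\perp$ with at least
$d-m$ zeros is supported on a set of $m$ coordinates. It is orthogonal
to the projection of $V$ onto those coordinates, which is all of
$\FF_q^m$, and so it is zero. Taking orthogonal complements, we see that
there are no nested MDS codes of dimensions $d-2$ and $d-1$ either.

This settles $k\in\{1,2,d-2,d-1\}$, which is every case when $d=5$. It
remains to treat $(d,q,k)=(6,5,3)$, where we argue as in \cite{EIL2}.
Choose a basis $u,v,w$ of $V_3$ with $u,v\in V_2$. Since $V_2$ and $V_3$
are MDS, any three of the seven vectors
\[
(0,0,1)\quad\text{and}\quad (u_i,v_i,w_i),\ 1\leq i\leq 6,
\]
are linearly independent. They give a set $A$ of seven points in the
projective plane over $\FF_5$, no three of which are collinear. A point
of $A$ lies on six lines, so each of these lines contains exactly one
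other point of $A$. Thus every line meets $A$ in zero or two points. The
lines through a point outside $A$ now partition $A$ into pairs, which is
impossible as $|A|=7$.
\end{proof}

For $d=5$ it is important to have three codes in the chain. Nested MDS
codes of dimensions $2$ and $3$ do exist in $\FF_4^5$, because the
projective plane over $\FF_4$ has six points with no three collinear.

\subsection{Finding a red vertex}\label{SUBSEC:Hit}

The following holds for every matrix $M$.

\begin{proposition}\label{PROP:Hit}
Let $[X,Y]$ be a $d$-dimensional subcube with $|X|=r-k$, where
$1\leq k\leq d-1$. Then $[X,Y]$ contains an $M$-red vertex.
\end{proposition}

\begin{proof}
Suppose that it does not. Note that $|Y|=r+(d-k)$, so the subcube meets
each of the layers $r-1$, $r$ and $r+1$. We will reach a contradiction
in four steps.

\medskip
\noindent\emph{Step 1: $X$ is $r$-independent and $Y$ is $r$-spanning.}

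First let $k\leq d/2$. By (R5) the set $Y$ is $r$-spanning, and by (R4)
we have $\nu_{r-1}(X)\leq 1$. Assume that $X$ is not $r$-independent.
Then $\nu_r(X)=\nu_{r-1}(X)=1$ by (\ref{Eq:Monotone}), and there are two
possibilities.

If $X$ is not $(r+1)$-independent, use (\ref{Eq:Extend}) with $j=r$ to
find an $r$-spanning set $Z\in[X,Y]$ of size $r+1$. As $Z$ contains $X$,
it is not an $(r+1)$-basis. Hence it satisfies (R3).

If $X$ is $(r+1)$-independent, use (\ref{Eq:Extend}) with $j=r-1$. Since
$Y$ is $(r-1)$-spanning, this gives an $(r-1)$-spanning set $Z\in[X,Y]$
of size $r$. The kernels of $M_{r-1}[Z]$ and $M_{r-1}[X]$ both have
dimension one, so every vector in the former is supported on $X$. The
same is then true of every vector in the kernel of $M_{r+1}[Z]$. But $X$
is $(r+1)$-independent, so that kernel is trivial and $Z$ is
$(r+1)$-independent. Finally $Z$ is not an $r$-basis, since it contains
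$X$. Hence it satisfies (R2).

Both possibilities give a red vertex, so $X$ is $r$-independent.

Now let $k>d/2$. By (R4) the set $X$ is $r$-independent, and by (R5) we
have $\kappa_{r+1}(Y)\leq 1$. Assume that $Y$ is not $r$-spanning. Then
$\kappa_r(Y)=\kappa_{r+1}(Y)=1$ by (\ref{Eq:Monotone}), that is,
$\rho_r(Y)=r-1$ and $\rho_{r+1}(Y)=r$. Again there are two
possibilities.

If $Y$ is not $(r-1)$-spanning, use (\ref{Eq:Extend}) with $j=r$ to find
an $r$-independent set $Z\in[X,Y]$ of size $r-1$. As $Z$ is contained in
$Y$, it is not an $(r-1)$-basis. Hence it satisfies (R1).

If $Y$ is $(r-1)$-spanning, then $\rho_{r-1}(Y)=\rho_r(Y)$, so the last
row of $M_r[Y]$ is a linear combination of the others. Since $X$ is
$(r+1)$-independent, (\ref{Eq:Extend}) with $j=r+1$ gives an
$(r+1)$-independent set $Z\in[X,Y]$ of size $r$. The linear relation
between the rows still holds on $Z$, so
\[
\rho_{r-1}(Z)=\rho_r(Z)\geq\rho_{r+1}(Z)-1=r-1.
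\]
As $\rho_{r-1}(Z)\leq r-1$, both ranks equal $r-1$. Hence $Z$ satisfies
(R2).

Both possibilities give a red vertex, so $Y$ is $r$-spanning.

\medskip
\noindent\emph{Step 2: every set of size $r$ in $[X,Y]$ is an
$r$-basis.}

By Step 1 and (\ref{Eq:Extend}) at least one of these sets is an
$r$-basis. We can pass between any two of them, inside $[X,Y]$, by
exchanging one element at a time. So if the claim fails, there are
$Z,Z'\in[X,Y]$ of size $r$ such that $|Z\cap Z'|=r-1$ and $Z'$ is an
$r$-basis, but $Z$ is not.

The set $Z\cap Z'$ is $r$-independent. It does not satisfy (R1), so it
is an $(r-1)$-basis, and therefore $Z$ is $(r-1)$-spanning. The set
$Z\cup Z'$ is $r$-spanning. It does not satisfy (R3), so it is an
$(r+1)$-basis, and therefore $Z$ is $(r+1)$-independent. Thus $Z$
satisfies (R2), a contradiction.

\medskip
\noindent\emph{Step 3: for $j=r\pm 1$, every set of size $j$ in $[X,Y]$
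is a $j$-basis.}

A set of size $r-1$ in $[X,Y]$ is contained in one of size $r$, so it is
$r$-independent by Step 2. It does not satisfy (R1), so it is an
$(r-1)$-basis. Likewise a set of size $r+1$ in $[X,Y]$ contains one of
size $r$, so it is $r$-spanning. It does not satisfy (R3), so it is an
$(r+1)$-basis.

\medskip
\noindent\emph{Step 4: the subcube gives a chain of MDS codes.}

Put $T=Y\setminus X$. For $j\in\{r-1,r,r+1\}$ define, using row vectors,
\[
W_j=\{w\in\FF_q^j: wM_j[X]=0\},\qquad
U_j=\{wM_j[T]: w\in W_j\}\subseteq\FF_q^T.
\]
By Steps 2 and 3 the set $X$ is contained in a $j$-basis, so $W_j$ has
dimension $j-|X|$, which lies between $0$ and $d$. Suppose that
$w\in W_j$ and that $wM_j[T]$ has at least $j-|X|$ zero coordinates.
Then $wM_j[Z]=0$ for some $Z\in[X,Y]$ of size $j$. This $Z$ is a
$j$-basis, so $w=0$. It follows that $U_j$ is an MDS code of dimension
$j-|X|$.

Appending a zero to $w$ shows that $U_{r-1}\subset U_r\subset U_{r+1}$.
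These codes have length $d$ and dimensions $k-1$, $k$ and $k+1$,
contradicting Lemma \ref{LEM:Codes}.
\end{proof}

\subsection{Counting the red vertices}\label{SUBSEC:Count}

Let
\[
\beta_q=\prod_{i=1}^\infty(1-q^{-i}).
\]
For $|t|\leq d-1$, let $p_t(r)$ be the probability that a fixed set of
size $r+t$ is $M$-red when the entries of $M$ are chosen independently
and uniformly from $\FF_q$. This depends neither on the set nor on $n$.
No set in any other layer is $M$-red.

\begin{lemma}\label{LEM:Cost}
For $(d,q)=(5,4)$ we have
$\sum_t\limsup_{r\to\infty}p_t(r)<0.656$, and for $(d,q)=(6,5)$ we have
$\sum_t\limsup_{r\to\infty}p_t(r)<0.54$.
\end{lemma}

\begin{proof}
For $m\leq j$, the probability that $m$ uniformly random vectors in
$\FF_q^j$ are linearly independent is $\prod_{i=j-m+1}^{j}(1-q^{-i})$.
An $(r-1)$-independent set is also $r$-independent, so a set of size
$r-1$ satisfies (R1) with probability
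\[
\prod_{i=2}^{r}(1-q^{-i})-\prod_{i=1}^{r-1}(1-q^{-i})
\longrightarrow\frac{\beta_q}{q-1}.
\]
Applying the same formula to the rows, a set of size $r+1$ satisfies
(R3) with probability
\[
\prod_{i=2}^{r+1}(1-q^{-i})-\prod_{i=1}^{r+1}(1-q^{-i})
\longrightarrow\frac{\beta_q}{q-1}.
\]
A set $Z$ of size $r$ satisfies (R2) exactly when the first $r-1$ rows
of $M_{r+1}[Z]$ span a hyperplane of $\FF_q^r$, row $r$ lies in this
hyperplane, and row $r+1$ does not. This has probability
\[
\prod_{i=2}^{r}(1-q^{-i})\cdot\frac1q\cdot\Big(1-\frac1q\Big)
\longrightarrow\frac{\beta_q}{q}.
\]

For (R4) and (R5) a union bound is enough. The space $\FF_q^m$ has at
most $q^m/(q-1)$ subspaces of dimension one, and at most $q^{2m}/D$ of
dimension two, where $D=(q^2-1)(q^2-q)$. A given subspace of dimension
$s$ lies in the kernel of a random matrix with $j$ rows with probability
$q^{-sj}$. Hence for $|Z|=r-k$ we have
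\[
\mathbf{P}(\nu_r(Z)\geq 1)\leq\frac{q^{-k}}{q-1},\qquad
\mathbf{P}(\nu_{r-1}(Z)\geq 2)\leq\frac{q^{2-2k}}{D}.
\]
The same argument applied to the transpose shows that for $|Z|=r+k$ we
have
\[
\mathbf{P}(\kappa_r(Z)\geq 1)\leq\frac{q^{-k}}{q-1},\qquad
\mathbf{P}(\kappa_{r+1}(Z)\geq 2)\leq\frac{q^{2-2k}}{D}.
\]

For $(d,q)=(5,4)$ we have $D=180$, and the sum in the lemma is at most
\[
\Big(\frac23+\frac14\Big)\beta_4
+2\Big(\frac1{180}+\frac1{2880}+\frac1{192}+\frac1{768}\Big)
=\frac{11}{12}\beta_4+\frac{143}{5760}.
\]
The first eight factors of $\beta_4$ give $\beta_4<0.68855$, so this is
less than $0.656$. (The first three factors already show that it is less
than $2/3$.)

For $(d,q)=(6,5)$ we have $D=480$, and the sum is at most
\[
\Big(\frac12+\frac15\Big)\beta_5
+\frac{2+2\cdot5^{-2}+5^{-4}}{480}
+\frac{5^{-3}+2\cdot5^{-4}+2\cdot5^{-5}}{4}
<\frac{7}{10}\beta_5+0.0073.
\]
The first four factors of $\beta_5$ give $\beta_5<0.761$, so this is
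less than $0.54$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Main}]
For each positive multiple $r$ of $d-1$ with $r\leq n$, choose a
uniformly random $(r+1)\times n$ matrix $M^{(r)}$ over $\FF_q$. Colour a
vertex red if it is $M^{(r)}$-red for some $r$, and blue otherwise.

Let $[X,Y]$ be a $d$-dimensional subcube. One of the integers
$|X|+1,\ldots,|X|+d-1$ is a multiple of $d-1$. Applying Proposition
\ref{PROP:Hit} with this integer as $r$ shows that $[X,Y]$ contains a
red vertex. So for every choice of the matrices the blue vertices induce
a $\mc{Q}_d$-free graph.

The expected proportion of red vertices is at most
\[
\sum_{|t|\leq d-1}\ \sum_{r}2^{-n}\binom{n}{r+t}p_t(r),
\]
where $r$ ranges over the multiples of $d-1$ used above. For each fixed
$t$, the weights $2^{-n}\binom{n}{r+t}$ sum to $1/(d-1)+o(1)$ as
$n\to\infty$, and those with $r<n/4$ sum to $o(1)$. Hence some choice of
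the matrices gives a proportion of red vertices that is at most
\[
\frac1{d-1}\sum_{|t|\leq d-1}\limsup_{r\to\infty}p_t(r)+o(1).
\]
By Lemma \ref{LEM:Cost} we conclude that
$\pi_v(\mc{Q}_5)\geq 1-0.656/4=0.836$ and
$\pi_v(\mc{Q}_6)\geq 1-0.54/5=0.892$.
\end{proof}

\section{Open problems and future work}

Conjecture (\ref{Eq:Conj}) is now undecided only for $d=3$ and $d=4$,
and our colouring does not reach either case. Lemma \ref{LEM:Codes}
needs $q<d$, since for $q\geq d$ the Reed--Solomon codes form a chain of
MDS codes of all dimensions. Rules (R1), (R2) and (R3) alone give a red
density of
\[
\frac{\beta_q}{d-1}\Big(\frac{2}{q-1}+\frac1q\Big).
\]
For $d=4$ and $q\in\{2,3\}$ this exceeds $0.24$, whereas we would need
less than $1/5$. For $d=3$ and $q=2$ it exceeds $0.36$, whereas we would
need less than $1/4$. It is quite possible that (\ref{Eq:Conj}) is true
in these two cases.

If so, a proof would have to allow for many extremal constructions. Take
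any permutations $g_1,\ldots,g_n$ of $\{0,\ldots,d\}$, each a cycle of
length $d+1$, and label a vertex $\{i_1<\cdots<i_m\}$ by
$g_{i_m}\cdots g_{i_1}(0)$. Given a $d$-dimensional subcube, read the
coordinates in order and keep track of the set $C$ of values that can be
reached from $0$. A fixed coordinate does not change $|C|$. A free
coordinate $i$ replaces $C$ by $C\cup g_i(C)$, which is larger unless
$C$ already contains every value. So all $d+1$ labels occur in the
subcube, and deleting the vertices with the rarest label leaves a
$\mc{Q}_d$-free graph of density at least $d/(d+1)$.

Deleting layers corresponds to taking all the $g_i$ equal, and other
choices can be very different. For example, let $d=3$, and use
$(0\,1\,2\,3)$ on the first half of the coordinates and $(0\,2\,1\,3)$
on the second half. The vertices labelled $0$ have asymptotic density
$1/4$, and asymptotically half of them have odd size. In the layered
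construction all the deleted vertices have the same parity.

Whether $\pi_v(\mc{Q}_3)=3/4$ seems to us the most interesting question
that remains. It would also be good to know whether the ideas used here
can give $\pi_v(\mc{Q}_4)>4/5$, and how far $\pi_v(\mc{Q}_5)$ lies above
$0.836$.

\end{document}
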